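\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Compactness of reaction paths: a short proof]{A short proof of the compactness of reaction paths for two rigid molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mountain pass problem for the isomerization of a neutral molecule made of two rigid parts. Anapolitanos and Lewin have shown, under conditions on the multipoles of the parts, that the mountain pass level can be approached by paths along which the parts remain at bounded distance. We give a short proof of this theorem. It does not use the van der Waals expansion of the energy, and it reduces the study of the multipolar interactions to a few properties of one harmonic function. In an appendix, the same tools settle the borderline case where the multipolar and van der Waals energies have the same order.
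\end{abstract}

\maketitle

\tableofcontents

An isomerization moves the nuclei of a molecule from one stable arrangement to another. In the Born--Oppenheimer approximation these arrangements are local minima of the electronic ground state energy, and the barrier between them is a mountain pass level. Lewin~\cite{L04,L06} conjectured that, for a neutral molecule, this level can always be approached by paths on which the nuclei remain in a bounded set. He showed that a transition state then exists.

The known results concern molecules made of two rigid parts. Lewin treated two parts with dipoles~\cite{L04} and the case where one part is an atom~\cite{L06}. In general, let $n_1,n_2$ be the orders of the first non-zero multipoles. At a large distance $L$ the electrostatic interaction has order $L^{-n_1-n_2-1}$ and its sign depends on the orientations. It competes with the van der Waals attraction, of order $L^{-6}$~\cite{LT}. Anapolitanos and Lewin~\cite{AL} proved the conjecture for $n_1+n_2\geq6$ and, under non-degeneracy assumptions, for $n_1+n_2\leq4$. Their proof has three ingredients: an expansion of the energy to order $L^{-6}$ by the Feshbach--Schur method, estimates on two derivatives of the Feshbach map, and a separate study of four multipolar interactions, which takes ten lemmas. Anapolitanos, Olivieri and Zalczer~\cite{AOZ} weakened the assumption on the ground states and included semirelativistic electrons. They simplified the second ingredient by means of Hunziker's distortion~\cite{Hun}. They also expand the energy to order $L^{-6}$, and they take the third ingredient from~\cite{AL}.

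In this paper we prove the compactness results of~\cite{AL} without the expansion to order $L^{-6}$, and without any resolvent. The case $n_1+n_2\geq6$ follows from one explicit trial state. For $n_1+n_2\leq4$ we only need to know that ground states lie within $O(L^{-3})$ of those of the separated molecules. The multipolar interactions are handled through the potential $\Phi$ of the higher of the two multipoles. The condition on the octopole in~\cite{AL} turns out to say that the Hessian of $\Phi$ never vanishes. With this remark all the interactions involving a dipole are treated together in a few lines, and a symmetry argument deals with two quadrupoles.

Several ideas are borrowed. Cutting paths at a fixed distance goes back to~\cite{L04}. From~\cite{AL} we take the plan of joining local minima through the region of negative multipolar energy, as well as the idea of first optimizing the orientation of a dipole or quadrupole, the other molecule being suitably fixed. The use of Hunziker's distortion in this problem, and the condition in Definition~\ref{def:indep}, are due to~\cite{AOZ}. The trial state is of the classical type of Hass\'e~\cite{Has} and Slater--Kirkwood~\cite{SK}, and Lemma~\ref{lem:gap} is a standard localization estimate~\cite{MS,AS}.

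In the next section we state the theorem and deduce it from three propositions, which are proved in Sections~\ref{sec:upper}--\ref{sec:classical}. Appendix~\ref{app} treats the case $n_1+n_2=5$, left open in~\cite{AL}. It is not needed for the rest of the paper.

\section{Model and main result}

\subsection{Two rigid molecules}

The Hamiltonian of $N$ electrons and of nuclei with positions $Y$ and positive integer charges $Z$ is
\[
H_N(Y,Z)=\sum_{j=1}^N-\Delta_{x_j}+\sum_{a<b}\frac{\mathsf e_a\mathsf e_b}{|r_a-r_b|}
\qquad\text{on}\quad\bigwedge_1^NL^2(\R^3\times\{\pm1/2\}).
\]
Here $(r_a,\mathsf e_a)$ runs over the positions and charges of all the particles, the electrons being $(x_j,-1)$. We write $E_N(Y,Z)$ for the bottom of the spectrum and $|Z|$ for the total nuclear charge.

We use the following classical facts. The energy $E_N(Y,Z)$ is continuous in $Y$, and $H_N(Y,Z)\geq-\Delta/2-C$ uniformly in $Y$. If $N=|Z|$, then $E_N(Y,Z)$ is an isolated eigenvalue of finite multiplicity~\cite{ZS}, whose eigenfunctions satisfy $e^{a|\cdot|}\Psi\in H^1$ for some $a>0$~\cite{CT}. Finally, if $H\Psi=E\Psi$ for a Schr\"odinger operator $H$, and $\theta$ is real, bounded and Lipschitz, then
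\begin{equation}\label{eq:gsr}
\pscal{\theta\Psi,(H-E)\theta\Psi}=\|\Psi\nabla\theta\|^2.
\end{equation}

Fix two molecules $(Y_k,Z_k)$, $k=1,2$, and let $N_k=|Z_k|$ and $N=N_1+N_2$. We call $H_k=H_{N_k}(Y_k,Z_k)$ their Hamiltonians, $E_k$ their ground state energies, and $\cG_k=\ker(H_k-E_k)$. A configuration $\tau=(L,g)$ consists of a distance $L>0$ and of orientations $g=(U,V)\in G:=SO(3)\times SO(3)$. We set
\[
H(\tau)=H_N\big((UY_1,VY_2+Le_1),(Z_1,Z_2)\big),\qquad \cE(\tau)=\min\sigma(H(\tau)),
\]
with $\cE=+\infty$ if two nuclei coincide. Let $\tau_0,\tau_1$ be local minima of $\cE$ such that
\[
\boxed{c:=\inf_{\tau(\cdot)}\;\max_{t\in[0,1]}\cE(\tau(t))>\max\{\cE(\tau_0),\cE(\tau_1)\},}
\]
the infimum being over continuous paths from $\tau_0$ to $\tau_1$. A sequence of paths is \emph{min-maxing} if its maximal energies tend to $c$, and \emph{compact} if $L$ is uniformly bounded on it. By~\cite[Thm.~4]{L04}, a compact min-maxing sequence can be equipped with normalized wavefunctions so as to carry a convergent Palais--Smale sequence for $\pscal{\Psi,H(\tau)\Psi}$ at level $c$. Its limit is a \emph{transition state}:
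\begin{equation}\label{eq:transition}
\cE(\tau)=c,\qquad H(\tau)\Psi=c\Psi,\qquad\pscal{\Psi,\nabla_\tau H(\tau)\Psi}=0.
\end{equation}
As in~\cite{AL}, we assume throughout that
\begin{equation}\label{eq:main}
\boxed{c=E_1+E_2<\min_{n\neq N_1}\big(E_n(Y_1,Z_1)+E_{N-n}(Y_2,Z_2)\big).}
\end{equation}
When this fails, compactness was already proved in~\cite{L04}.

\subsection{Multipoles and the compactness theorem}

The multipole of order $n$ of a rapidly decaying measure $\rho$ is the homogeneous harmonic polynomial $\cM^{(n)}_\rho$ of degree $n$ defined by
\begin{equation}\label{eq:multipole}
\frac{\cM^{(n)}_\rho(z)}{|z|^{2n+1}}=\frac1{n!}\int(-x\cdot\nabla_z)^n\frac1{|z|}\,d\rho(x).
\end{equation}
The associated symmetric $n$-linear form is the tensor used in~\cite{AL}. A normalized state of $\cG_k$ has a total charge distribution (nuclei minus electrons). Let $\rho_k$ be its average over an orthonormal basis of $\cG_k$, and let $n_k\geq1$ be the least $n$ with $\cM^{(n)}_{\rho_k}\neq0$, or $n_k=\infty$ if there is none. We write $O_k$ for the octopole tensor, so that $O_k(z,z,z)=\cM^{(3)}_{\rho_k}(z)$.

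\begin{definition}[State independence]\label{def:indep}
The multipoles are \emph{state independent} if, for $k=1,2$, the charge distributions of all the normalized states of $\cG_k$ have the same multipoles up to order $n_k$.
\end{definition}

This holds when the $\cG_k$ are irreducible under the permutations of the spins, as is assumed in~\cite{AL}. Indeed, each coefficient of a multipole is the expectation of a real polynomial in the electronic positions. This operator commutes with all operations on the spins, so its compression to $\cG_k$ is a scalar by Schur's lemma. The following statement therefore contains Theorems~1.7 and~1.8 of~\cite{AL}.

\begin{theorem}[Compactness of reaction paths]\label{thm:main}
Assume~\eqref{eq:main} and one of the following conditions:
\begin{itemize}
\item[(i)] $n_1+n_2\geq6$;
\item[(ii)] $n_1+n_2\leq4$, the multipoles are state independent and, if $n_k=3$ for some $k$,
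\begin{equation}\label{eq:octopole}
O_k(v,\cdot,\cdot)\not\equiv0\quad\text{for all }v\neq0.
\end{equation}
\end{itemize}
Then there exists a compact min-maxing sequence of paths, hence also a transition state as in~\eqref{eq:transition}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $g=(U,V)$ we put $\omega=U^{-1}e_1$ and $W=U^{-1}V$, and we define the multipolar interactions
\begin{equation}\label{eq:Fnm}
\cF^{(n,m)}_g(\rho,\rho')=\frac1{(2m-1)!!}\,\cM^{(m)}_{\rho'}(W^T\nabla_z)\,\frac{\cM^{(n)}_\rho(z)}{|z|^{2n+1}}\bigg|_{z=\omega}.
\end{equation}
We compare the two functions
\[
\boxed{w_L(g):=\cE(L,g)-c,\qquad F(g):=\cF^{(n_1,n_2)}_g(\rho_1,\rho_2),}
\]
the second being defined when $p:=n_1+n_2+1$ is finite. The group $G$ carries its standard bi-invariant metric. A \emph{stable point} of a smooth function is a critical point with nonnegative Hessian. From now on $L$ is large, and constants are independent of $L$ and $g$.

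\begin{proposition}[Upper bounds]\label{prop:upper}
In case \textup{(i)} we have $w_L<0$ on $G$. In case \textup{(ii)} we have $w_L\leq L^{-p}(F+C/L)$ on $G$.
\end{proposition}

\begin{proposition}[Local minima of the energy]\label{prop:locmin}
In case \textup{(ii)}, every local minimum $g$ of $w_L$ satisfies $|\nabla F(g)|\leq C/L$ and $\Hess F(g)\geq-C/L$.
\end{proposition}

\begin{proposition}[The attractive region]\label{prop:classical}
In case \textup{(ii)}, the set $\{F<0\}$ is connected and contains all the stable points of $F$.
\end{proposition}

\subsubsection*{\bf Step 1. Reduction to a fixed distance}
It is enough to show that, for $L$ large,
\begin{equation}\label{eq:goal}
\boxed{\{g\in G:\ w_L(g)<\eps\}\ \text{ is connected for every }\eps>0.}
\end{equation}
Indeed, fix such an $L$, larger than the distances at $\tau_0$ and $\tau_1$, and take a path with energy below $c+\eps$. If it reaches the distance $L$, its first and last points at that distance lie in the open set~\eqref{eq:goal}. We replace the part between them by a path in this set. The new path has energy below $c+\eps$ and distance at most $L$. Taking $\eps=1/j$ gives the theorem.

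In case (i), the set in~\eqref{eq:goal} is $G$ by Proposition~\ref{prop:upper}.

\subsubsection*{\bf Step 2. Proof of~\eqref{eq:goal} in case (ii)}
Let $\Omega_\delta$ be the component of $\{F<-\delta\}$ which contains a fixed minimizer of $F$. By Proposition~\ref{prop:classical}, these open sets increase to $\{F<0\}$ as $\delta\downarrow0$. One of them therefore contains the compact set of stable points of $F$, and we fix this $\delta>0$.

For $L$ large, $w_L<0$ on $\Omega_\delta$ by Proposition~\ref{prop:upper}. Moreover, $\Omega_\delta$ contains all the local minima of $w_L$. Otherwise, by Proposition~\ref{prop:locmin}, local minima would accumulate as $L\to\infty$ at a stable point outside $\Omega_\delta$. Now each component of $\{w_L<\eps\}$ contains a local minimum, obtained by minimizing $w_L$ over its closure. So it meets the connected set $\Omega_\delta\subset\{w_L<\eps\}$, and there is only one component.\qed

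\section{Proof of Proposition~\ref{prop:upper}: upper bounds}\label{sec:upper}

\subsection{Multipolar expansion}

We describe each molecule in its own frame. The operator
\[
H_0=(H_1-E_1)\otimes1+1\otimes(H_2-E_2)
\]
has the kernel $\cG=\cG_1\otimes\cG_2$, with a spectral gap above it. Let $v$ be a function in this tensor space, supported in $B_L=B(0,L/5)^N$. We move the first $N_1$ electrons by $x\mapsto Ux$ and the others by $x\mapsto Vx+Le_1$, antisymmetrize, and call $J_gv$ the result. It consists of $\binom N{N_1}$ copies of $v$ with disjoint supports. Hence $J_g$, suitably normalized, is an isometry, and
\begin{equation}\label{eq:J}
\begin{gathered}
(H(L,g)-c)J_gv=J_g(H_0+I_g)v,\\
I_g=\iint\frac{d\mu_1(x)\,d\mu_2(y)}{|Le_1+Vy-Ux|}.
\end{gathered}
\end{equation}
Here $\mu_k$ is the neutral measure formed by the point charges of the nuclei and electrons of the $k$th molecule. It depends on $X=(x_1,\dots,x_N)$.

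Since $|Le_1+Vy-Ux|=|L\omega+Wy-x|$, Taylor's formula gives on $B_L$, for every $K\geq2$,
\begin{equation}\label{eq:taylor}
I_g=\sum_{n+m\leq K}\frac{\cF^{(n,m)}_g(\mu_1,\mu_2)}{L^{n+m+1}}+O\left(\frac{(1+|X|)^{K+1}}{L^{K+2}}\right),
\end{equation}
with the same bound for two derivatives of the remainder in $g$. To identify the coefficients with~\eqref{eq:Fnm}, use~\eqref{eq:multipole} for the variable $x$. For the variable $y$, note that
\[
\frac{\cM^{(m)}_{\mu_2}(z)}{(2m-1)!!}-\frac1{m!}\int(y\cdot z)^m\,d\mu_2(y)
\]
is divisible by $|z|^2$, so that the corresponding differential operator vanishes on harmonic functions. The terms with $n=0$ or $m=0$ are zero by neutrality. The first remaining coefficient is
\[
f_g:=\cF^{(1,1)}_g(\mu_1,\mu_2)=D_1\cdot WD_2-3(\omega\cdot D_1)(\omega\cdot WD_2),\qquad D_k=\int x\,d\mu_k.
\]
For every $g$, this is a non-zero real polynomial in $X$.

Fix a real $\chi\in C_c^\infty(B(0,1/5))$ equal to $1$ near the origin. For $u\in\cG$ with $\|u\|\leq2$, put $u_L=u\prod_j\chi(x_j/L)$. Then $u-u_L$ and $H_0u_L$ are exponentially small in $L^2$, and~\eqref{eq:taylor} yields
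\begin{align}
(H_0+I_g)u_L&=L^{-3}f_gu_L+O(L^{-4}),\label{eq:quasimode}\\
\pscal{u_L,(H_0+I_g)u_L}&=\sum_{n+m\leq K}\frac{\big\langle u,\cF^{(n,m)}_g(\mu_1,\mu_2)u\big\rangle}{L^{n+m+1}}+O(L^{-K-2}),\label{eq:first}
\end{align}
in $C^2(G,L^2)$ and $C^2(G)$, respectively.

Suppose that the multipoles are state independent and $p<\infty$. By polarization, the compression of $\cM^{(n)}_{\mu_k}$ to $\cG_k$ is $\cM^{(n)}_{\rho_k}$ times the identity for $n\leq n_k$. By bilinearity, the terms of~\eqref{eq:first} with $n<n_1$ or $m<n_2$ vanish, and the choice $K=n_1+n_2$ gives
\begin{equation}\label{eq:leading}
\pscal{u_L,(H_0+I_g)u_L}=\|u\|^2L^{-p}F(g)+O(L^{-p-1})\quad\text{in }C^2(G).
\end{equation}

\subsection{The trial states}

In case (ii), the bound follows from~\eqref{eq:J} and~\eqref{eq:leading} with the trial state $J_gu_L$.

In case (i) we take $J_gv$, where
\[
\boxed{v=(1-sL^{-3}f_g)\,u_L,\qquad u\in\cG,\quad\|u\|=1.}
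\]
Using~\eqref{eq:gsr} for $H_0$ and~\eqref{eq:taylor} for $I_g$, we find
\[
\pscal{v,(H_0+I_g)v}=\pscal{u_L,(H_0+I_g)u_L}+\frac{s^2\|u\nabla f_g\|^2-2s\|f_gu\|^2}{L^6}+O(L^{-7}).
\]
Since $f_g\neq0$ almost everywhere, $\|f_gu\|$ is positive, and by compactness it is bounded below uniformly in $g$ and $u$. For a small fixed $s>0$ there is thus a $\delta_0>0$ such that
\begin{equation}\label{eq:vdw}
\pscal{v,(H_0+I_g)v}\leq\pscal{u_L,(H_0+I_g)u_L}-2\delta_0L^{-6}.
\end{equation}
So far we have not used any assumption on the multipoles. Now let $u$ run over a product orthonormal basis of $\cG$. Averaging~\eqref{eq:first} replaces $\mu_k$ by $\rho_k$. Since $n_1+n_2\geq6$, the average is $O(L^{-7})$. Hence~\eqref{eq:vdw} is negative for at least one $u$, and $w_L(g)<0$.\qed

\section{Proof of Proposition~\ref{prop:locmin}: local minima}\label{sec:locmin}

Fix $g=(U,V)$, and write $H=H(L,g)$, $\cE=\cE(L,g)$ and $\cV=\{J_gu_L:u\in\cG\}$.

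\subsection{A rough estimate on the ground states}

\begin{lemma}[Gap]\label{lem:gap}
There is a constant $\gamma>0$ such that $\pscal{\Psi,(H-\cE)\Psi}\geq\gamma\|\Psi\|^2_{H^1}$ for all antisymmetric $\Psi\in H^1$ orthogonal to $\cV$.
\end{lemma}

\begin{proof}
Choose $\theta_1^2+\theta_2^2=1$ on $\R^3$, with $\theta_1=1$ for $x\cdot e_1\leq L/3$, $\theta_2=1$ for $x\cdot e_1\geq2L/3$, and $|\nabla\theta_k|\leq C/L$. For $S\subset\{1,\dots,N\}$ put
\[
\Psi_S=\Psi\prod_{j\in S}\theta_1(x_j)\prod_{j\notin S}\theta_2(x_j).
\]
Let $H^S$ be the sum of the Hamiltonians of the two molecules, the electrons in $S$ being assigned to the first one. The attractive terms of $H-H^S$ are $O(1/L)$ on the support of $\Psi_S$, so the IMS formula gives
\[
\pscal{\Psi,(H-c)\Psi}\geq\sum_S\pscal{\Psi_S,(H^S-c)\Psi_S}-\frac CL\|\Psi\|^2.
\]
Each $\Psi_S$ is antisymmetric within the two groups of electrons. If $|S|\neq N_1$, its term is at least $\gamma_0\|\Psi_S\|^2$ for some $\gamma_0>0$, by~\eqref{eq:main}. If $|S|=N_1$, then $\Psi$ is orthogonal to the copy of $u_L$ labelled by $S$ in $J_gu_L$, by antisymmetry. So is $\Psi_S$, which equals $\Psi$ on the support of this copy. The projection of $\Psi_S$ on $\ker(H^S-c)$ is therefore exponentially small. By the gap of $H_0$, its term is at least $\gamma_0\|\Psi_S\|^2-o(1)\|\Psi\|^2$, after decreasing $\gamma_0$.

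As $\cE\leq c+CL^{-3}$ by~\eqref{eq:quasimode}, we obtain $\pscal{\Psi,(H-\cE)\Psi}\geq\gamma_0\|\Psi\|^2/2$. A convex combination with $H-\cE\geq-\Delta/2-C$ ends the proof.
\end{proof}

Let now $\Psi$ be a normalized ground state of $H$, and write $\Psi=J_gu_L+\Psi^\perp$ with $u\in\cG$ and $\Psi^\perp\perp\cV$. The eigenvalue equation and~\eqref{eq:quasimode} give
\[
\gamma\|\Psi^\perp\|_{H^1}^2\leq\pscal{\Psi^\perp,(H-\cE)\Psi^\perp}=-\pscal{\Psi^\perp,J_g(H_0+I_g)u_L}\leq\frac C{L^3}\|\Psi^\perp\|.
\]
Hence
\begin{equation}\label{eq:rough}
\boxed{\|\Psi^\perp\|_{H^1}=O(L^{-3}),\qquad\|u\|^2=1+O(L^{-6}).}
\end{equation}

\subsection{Rotating the ground state}

Consider a geodesic $g_t=(e^{t\xi_1}U,e^{t\xi_2}V)$, $|t|\leq1$, where $\xi_1,\xi_2$ are antisymmetric matrices of norm at most $1$. Fix a smooth function $\eta$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/3,\infty)$. With the centers $o_1=0$ and $o_2=Le_1$, define
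\[
\phi_t(x)=o_k+e^{t\,\eta(|x-o_k|/L)\,\xi_k}(x-o_k)\qquad\text{for }|x-o_k|<L/2,
\]
and $\phi_t(x)=x$ elsewhere. This diffeomorphism rotates concentric spheres, so it preserves the Lebesgue measure, and its inverse is $\phi_{-t}$. It carries the nuclei from the orientation $g$ to $g_t$. Let $T_t$ be the unitary operator of composition with $\phi_{-t}$ in each electronic variable, and put
\[
q_t(\psi)=\pscal{T_t\psi,(H(L,g_t)-c)T_t\psi}.
\]
A change of variables gives
\begin{equation}\label{eq:qt}
q_t(\psi)=\sum_j\int\big|D\phi_t(x_j)^{-T}\nabla_j\psi\big|^2+\sum_{a<b}\int\frac{\mathsf e_a\mathsf e_b\,|\psi|^2}{|\phi_t(r_a)-\phi_t(r_b)|}-c\|\psi\|^2.
\end{equation}
By scaling, $\partial_t^\ell D\phi_t$ is bounded independently of $L$ for $\ell\leq2$. So $\phi_t$ is uniformly bi-Lipschitz, its $t$-derivatives are uniformly Lipschitz, and
\[
\big|\partial_t^\ell(D\phi_t)^{-T}\big|\leq C,\qquad\Big|\partial_t^\ell\frac1{|\phi_t(x)-\phi_t(y)|}\Big|\leq\frac C{|x-y|}.
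\]
By Hardy's inequality, $t\mapsto q_t(\psi)$ is of class $C^2$, with norm at most $C\|\psi\|^2_{H^1}$.

On the balls $B(o_k,L/4)$ the motion is rigid, so that $T_tJ_g=J_{g_t}$. Using~\eqref{eq:J}, we get the exact formula
\begin{equation}\label{eq:key}
q_t(\Psi)=\pscal{u_L,(H_0+I_{g_t})u_L}+2\operatorname{Re}\pscal{\Psi^\perp,J_g(H_0+I_{g_t})u_L}+q_t(\Psi^\perp).
\end{equation}
By~\eqref{eq:quasimode} and~\eqref{eq:rough}, the last two terms are $O(L^{-6})$ in $C^2([-1,1])$. In case (ii) we have $p\leq5$, and~\eqref{eq:leading} gives
\[
L^pq_t(\Psi)=F(g_t)+O(1/L)\quad\text{in }C^2([-1,1]).
\]
If $g$ is a local minimum of $w_L$, the variational principle yields
\[
q_t(\Psi)\geq w_L(g_t)\geq w_L(g)=q_0(\Psi)
\]
for small $t$. Thus $\partial_tq_t(\Psi)=0$ and $\partial_t^2q_t(\Psi)\geq0$ at $t=0$. The geodesic being arbitrary, the proposition follows.\qed

\section{Proof of Proposition~\ref{prop:classical}: multipolar interactions}\label{sec:classical}

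The two molecules play symmetric roles, so we may assume that $n:=n_1\geq n_2$. Then $n\leq3$ and $n_2\leq2$. The potential
\[
\Phi(z)=\frac{\cM^{(n)}_{\rho_1}(z)}{|z|^{2n+1}}
\]
is harmonic and homogeneous of degree $-n-1$. Its Hessian $A(z)$ is symmetric and traceless, and Euler's identities read
\begin{equation}\label{eq:euler}
z\cdot\nabla\Phi(z)=-(n+1)\Phi(z),\qquad A(z)z=-(n+2)\nabla\Phi(z).
\end{equation}
We claim that
\begin{equation}\label{eq:A}
\boxed{A(\omega)\neq0\quad\text{for all }\omega\in S^2.}
\end{equation}
If $A(\omega)=0$, then by~\eqref{eq:euler} the polynomial $\cM^{(n)}_{\rho_1}=|z|^{2n+1}\Phi$ vanishes at $\omega$ together with its first and second derivatives. This is impossible for $n\leq2$. For $n=3$ its Hessian at $\omega$ is $6\,O_1(\omega,\cdot,\cdot)$, and~\eqref{eq:octopole} is contradicted.

The maps $g\mapsto(\omega,W)\in S^2\times SO(3)$ and $g\mapsto(\omega,Wd)\in S^2\times S^2$, for a fixed unit vector $d$, are fiber bundles with connected fibers. Stable points and connectedness may therefore be examined in these variables.

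\subsection{The second multipole is a dipole}

Let $d$ be its direction. By~\eqref{eq:Fnm} we have, up to a positive factor,
\[
F(\omega,y)=y\cdot\nabla\Phi(\omega),\qquad y=Wd\in S^2.
\]
If $\nabla\Phi(\omega)=0$, then $A(\omega)\omega=0$. Being non-zero and traceless, $A(\omega)$ is then invertible on $\omega^\perp$. So the zeros of $\nabla\Phi$ on $S^2$ are isolated, and their complement is connected. The set $\{F<0\}$ is a bundle of open hemispheres over this complement, hence it is connected too.

Let $(\omega,y)$ be a stable point. If $\nabla\Phi(\omega)\neq0$, stability in $y$ gives $F=-|\nabla\Phi(\omega)|<0$. If $\nabla\Phi(\omega)=0$, the $(y,y)$ block of the Hessian of $F$ vanishes. Since this Hessian is nonnegative, so does the mixed block: $y'\cdot A(\omega)v=0$ for all $y'\perp y$ and $v\perp\omega$. Criticality in $\omega$ gives the same for $y'=y$. Thus $A(\omega)$ vanishes on $\omega^\perp$, a contradiction.

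\subsection{The second multipole is a quadrupole}

Write $\cM^{(2)}_{\rho_2}(z)=z\cdot Qz$, where $Q\neq0$ is symmetric and traceless. Up to a positive factor,
\[
F(\omega,W)=\tr\big(A(\omega)\,Q_W\big),\qquad Q_W=WQW^T.
\]

\subsubsection*{\bf Step 1. Stable points}
Let $W$ be a stable point of $F(\omega,\cdot)$. Criticality means that $[A(\omega),Q_W]=0$, so the two matrices have a common orthonormal eigenbasis, with eigenvalues $a_i$ and $b_i$. Rotating $Q_W$ by an angle $\theta$ in the plane $(i,j)$ changes $F$ by $-(a_i-a_j)(b_i-b_j)\sin^2\theta$. Therefore
\begin{equation}\label{eq:order}
(a_i-a_j)(b_i-b_j)\leq0\qquad\text{for all }i<j.
\end{equation}
Neither matrix is scalar, so at most one of the three pairs has $a_i=a_j$ and at most one has $b_i=b_j$. One of the inequalities~\eqref{eq:order} is thus strict. Their sum reads $3F(\omega,W)<0$. In particular, $F$ is negative at its stable points.

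\subsubsection*{\bf Step 2. Each component lies over the whole sphere}
Let $\Omega$ be a component of $\{F<0\}$. Its projection on $S^2$ is open. Above each $\omega$ in this projection, $\Omega$ contains a stable point of $F(\omega,\cdot)$, obtained by minimizing over the slice of $\overline\Omega$. A limit of such points is again stable in $W$. It has $F<0$ by Step~1, so it belongs to $\Omega$. The projection is therefore also closed, and it equals $S^2$.

\subsubsection*{\bf Step 3. Circles of negative energy}
Let $\omega_+$ and $\omega_-$ be a maximum and a minimum of $\Phi$ on $S^2$. Since $\Phi$ has mean zero there, $\Phi(\omega_+)>0>\Phi(\omega_-)$. Let $S_+$ and $S_-$ be the sets of unit eigenvectors of $Q$ for its largest and smallest eigenvalues. For $y\in S^2$ consider the circles
\[
\Gamma_\pm(y)=\{(\omega_\pm,W):\ Wy=\omega_\pm\}.
\]
At $\omega_+$ the gradient of $\Phi$ is radial, so $\omega_+$ is an eigenvector of $A(\omega_+)$ by~\eqref{eq:euler}. Differentiating $\Phi$ twice along a great circle gives
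\[
v\cdot A(\omega_+)v\leq\omega_+\cdot\nabla\Phi(\omega_+)=-(n+1)\Phi(\omega_+)<0
\]
for unit vectors $v\perp\omega_+$. Hence $A(\omega_+)=\operatorname{diag}(\alpha_2+\alpha_3,-\alpha_2,-\alpha_3)$ in an orthonormal basis $(\omega_+,v_2,v_3)$, with $\alpha_2,\alpha_3>0$, and
\[
F(\omega_+,W)=\sum_{j=2,3}\alpha_j\big(\omega_+\cdot Q_W\omega_+-v_j\cdot Q_Wv_j\big).
\]
As $Q$ is not scalar, this is negative on $\Gamma_+(y)$ for every $y\in S_-$. Changing the signs of both $\Phi$ and $Q$, we see that $F<0$ on $\Gamma_-(y')$ for every $y'\in S_+$.

\subsubsection*{\bf Step 4. Conclusion by symmetry}
By Step~2, each component of $\{F<0\}$ contains a stable point of $F(\omega_+,\cdot)$. Since $\omega_+$ spans the top eigenspace of $A(\omega_+)$, the inequalities~\eqref{eq:order} show that this point lies in
\[
\Gamma=\bigcup_{y\in S_-}\Gamma_+(y)\subset\{F<0\}.
\]
If $S_-$ is a great circle, then $\Gamma$ is connected and we are done. Otherwise $S_-=\{\pm y\}$, and the only components are $\Omega\supset\Gamma_+(y)$ and $\Omega'\supset\Gamma_+(-y)$. Let $R$ be the half-turn about some $y'\in S_+$. It commutes with $Q$ and sends $y$ to $-y$. So the map $(\omega,W)\mapsto(\omega,WR)$ preserves $F$ and exchanges $\Omega$ and $\Omega'$. It also preserves the circle $\Gamma_-(y')$, which lies in one of them. Therefore $\Omega=\Omega'$.\qed

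\appendix

\section{The borderline case $n_1+n_2=5$}\label{app}

Keeping the second term of~\eqref{eq:key} allows us to treat the case $p=6$, with no condition on the octopole.

\begin{theorem}[Compactness for $n_1+n_2=5$]
Assume that~\eqref{eq:main} holds, that $n_1+n_2=5$ and that the multipoles are state independent. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
We may assume that $n:=n_1\geq3$ and $n_2\leq2$. We prove~\eqref{eq:goal}. Let $\Delta_U$ be the sum of the second derivatives along the rotations of the first molecule about the three coordinate axes. Since $\cF^{(\ell,m)}_g$ is linear in a spherical harmonic of degree $\ell$ rotated by $U$, we have
\begin{equation}\label{eq:eigen}
\Delta_UF=-n(n+1)F,\qquad\Delta_Uf_g=-2f_g,
\end{equation}
and likewise $\Delta_VF=-n_2(n_2+1)F$.

\smallskip
\noindent\textbf{Step 1. The set $\{F<\delta_0\}$ is connected.}
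Here $\delta_0$ is the constant in~\eqref{eq:vdw}. Although~\eqref{eq:A} may fail, the zeros of $\nabla\Phi$ on $S^2$ are still isolated. Indeed, the first non-zero Taylor term $P$ of $\Phi$ at such a zero $\omega$ is harmonic, of degree $\ell\geq2$, and~\eqref{eq:euler} gives $\omega\cdot\nabla P=0$. So $P$ is a homogeneous harmonic polynomial on the plane $\omega^\perp$, where $|\nabla P(h)|$ is a positive multiple of $|h|^{\ell-1}$. By~\eqref{eq:euler}, the zeros of $A$ on $S^2$ are isolated as well. The arguments of Section~\ref{sec:classical} now show that $\{F<0\}$ is non-empty and connected. The only change is that, in Step~2 there, $S^2$ is replaced by the connected set $\{\omega\in S^2:A(\omega)\neq0\}$, which contains $\omega_\pm$.

Near a local minimum with $F\geq0$, the function $F$ would be superharmonic on $G$, hence constant, and then constant on $G$ by analyticity. This is impossible by~\eqref{eq:eigen}. So each component of $\{F<\delta_0\}$ meets $\{F<0\}$, which proves the claim.

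By~\eqref{eq:leading} and~\eqref{eq:vdw}, $w_L<0$ on $\{F<\delta_0\}$. It remains to show that every component of $\{w_L<\eps\}$ meets this set.

\smallskip
\noindent\textbf{Step 2. In~\eqref{eq:key} we have $\partial_t^2q_t(\Psi^\perp)=O(L^{-7})$.}
Let $\zeta$ be a symmetric cut-off with $|\nabla\zeta|\leq C/L$, equal to $0$ when all the electrons are within $L/5$ of $\{o_1,o_2\}$, and to $1$ when one of them is at distance at least $L/4$. Then $\zeta\Psi=\zeta\Psi^\perp$ is orthogonal to $\cV$. Lemma~\ref{lem:gap},~\eqref{eq:gsr} and~\eqref{eq:rough} give
\[
\gamma\|\zeta\Psi^\perp\|^2_{H^1}\leq\|\Psi^\perp\nabla\zeta\|^2=O(L^{-8}).
\]
Where all the electrons are within $L/4$ of the centers, the only terms of~\eqref{eq:qt} depending on $t$ are the Coulomb terms between the two balls. Their derivatives are $O(1/L)$, so this region contributes $O(L^{-7})$. Its complement contributes at most $C\|\zeta\Psi^\perp\|_{H^1}^2$.

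\smallskip
\noindent\textbf{Step 3. Conclusion.}
Suppose that $F\geq\delta_0$ on a component $\Omega$ of $\{w_L<\eps\}$. The maximum $\kappa>0$ of $L^6(\eps-w_L)/F$ over $\overline\Omega$ is attained at some $g\in\Omega$. At this point $L^6w_L+\kappa F$ has a local minimum, with the positive value $L^6\eps$. Let $\Psi=J_gu_L+\Psi^\perp$ be a normalized ground state at $g$, and put
\[
b=L^3\operatorname{Re}\pscal{\Psi^\perp,J_gf_gu_L}.
\]
Testing the eigenvalue equation against $J_gu_L$ and using~\eqref{eq:quasimode},~\eqref{eq:leading} and~\eqref{eq:rough}, we find $L^6w_L(g)=F(g)+b+O(1/L)$. Hence
\[
(1+\kappa)F(g)+b\geq-C/L.
\]
On the other hand, $L^6q_t(\Psi)+\kappa F(g_t)$ has a local minimum at $t=0$. We sum its second derivatives over the three rotations defining $\Delta_U$. By~\eqref{eq:key}, Step~2 and~\eqref{eq:eigen},
\[
-n(n+1)(1+\kappa)F(g)-4b\geq-C/L.
\]
Eliminating $b$ gives
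\[
8\delta_0\leq\big(n(n+1)-4\big)(1+\kappa)F(g)\leq5C/L.
\]
The constant $C$ does not depend on $\eps$, $\Omega$ or $\kappa$, so this is impossible for large $L$.
\end{proof}

\end{document}
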